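\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}

\title{The shifted Littlewood--Richardson rule from one box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Choi--Kwon rule for multiplying Schur $P$-functions, and of the fact that its tableaux are those of Stembridge's rule. The main step is a rigidity principle: an operator that adds boxes to strict partitions, is translation invariant when the parts are far apart, and commutes with adding one box, is a multiplication operator. This reduces the rule to a single jeu de taquin move on a standard tableau. We use no crystals, no insertion, no uniqueness of rectification, and no Pieri rule beyond the one-box case, which we prove.
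\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
For strict partitions $\la,\mu,\nu$, define $f^\la_{\mu\nu}$ by $P_\mu P_\nu=\sum_\la f^\la_{\mu\nu}P_\la$, where $P_\la$ is Schur's $P$-function. All diagrams are shifted: $\la$ consists of the cells $(i,j)$ with $i\le j<\la_i+i$, and row $1$ is on top. The cells $(i,i)$ form the \emph{diagonal}.

A \emph{marked tableau} of shape $\la/\mu$ is a filling by letters $1'<1<2'<2<\cdots$ that weakly increases along rows and down columns, with no primed letter repeated in a row and no unprimed letter repeated in a column. Its \emph{word} is read row by row from the top, each row from right to left. The letters $k$ and $k'$ have \emph{value} $k$. A word has \emph{content} $\nu$ if it has $\nu_k$ letters of value $k$ for every $k$. It is \emph{canonical} if the last letter of each value is unprimed. We apply these terms to tableaux through their words.

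Given a word $w$, let $\pi^{(k)}$ list the positions of the letters $k$ from left to right, followed by the positions of the letters $k'$ from right to left. Let $\widehat w$ be obtained by reversing $w$ and substituting $j'\mapsto j$ and $j\mapsto(j+1)'$ for all $j$. For each $k\ge1$ there are two lattice conditions.

\begin{itemize}
\item[(S)] No letter of value $k+1$ in $w\widehat w$ is preceded by equally many unprimed $k$'s and unprimed $(k+1)$'s.
\item[(CK)] With $a=\pi^{(k)}$ and $b=\pi^{(k+1)}$, none of the following patterns occurs:
\[
\text{(L1) } b_j<a_1;\qquad
\text{(L2) } b_i<b_j<a_{i+1},\ i<j;\qquad
\text{(L3) } a_{j+1}<a_i<b_j,\ i\le j.
\]
\end{itemize}

Condition (S) is Stembridge's. Condition (CK) is \cite[Definition 3.3]{CK}, where the letter in position $a_i$ is written $k_i$. Let $\mathtt{LRS}^\la_{\mu\nu}$, respectively $\mathtt F^\la_{\mu\nu}$, be the set of canonical marked tableaux of shape $\la/\mu$ and content $\nu$ whose word satisfies (S), respectively (CK), for every $k$. Both sets are empty if $\mu\not\subseteq\la$.

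\begin{theorem}[Stembridge \cite{St}; Choi and Kwon {\cite[Theorems 3.5 and 3.11]{CK}}]\label{main}
For all strict partitions $\la,\mu,\nu$,
\[
\mathtt F^\la_{\mu\nu}=\mathtt{LRS}^\la_{\mu\nu}
\qquad\text{and}\qquad
f^\la_{\mu\nu}=|\mathtt F^\la_{\mu\nu}|.
\]
\end{theorem}

\subsection*{Earlier proofs}
Stembridge proved $f^\la_{\mu\nu}=|\mathtt{LRS}^\la_{\mu\nu}|$ using the shifted tableau theory of Sagan \cite{Sa} and Worley \cite{Wo}. Choi and Kwon derived their rule from the crystal bases of the quantum queer superalgebra \cite{G1,G2}, realized on Serrano's decomposition tableaux \cite{Se}. They identified the two sets by a separate case analysis. Further proofs and forms of the rule appear in \cite{Sh,Cho,CNO,As,GLP,EP}.

The simplest earlier proof of Stembridge's rule that we know is that of Buch, Kresch and Tamvakis \cite{BKT}. They show that the proposed product is compatible with multiplication by all the generators $P_{(m)}$ of the ring. This requires:
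\begin{enumerate}
\item the shifted Pieri rule for every $P_{(m)}$, which they take as known;
\item the invariance of (S) under slides of marked tableaux, including a special slide at the diagonal;
\item a bijection that slides a strip of $m$ marked and unmarked holes through a tableau. The paths of the holes can cross at the diagonal, and their marks can change.
\end{enumerate}
To obtain Theorem~\ref{main} this way, one must add the case analysis of \cite{CK}.

\subsection*{What is new}
We show that it suffices to check compatibility with the single element $P_{(1)}$, although this element does not generate the ring (Lemma~\ref{rigid} and Proposition~\ref{criterion}). The proof is a short extremal argument, and it eliminates (1) and (3). In place of (2) we need one move of one hole in a standard tableau, with no marks and no special slide (Lemma~\ref{slide}). One cycle of three implications (Lemma~\ref{lattice}) then connects this to (S) and (CK) and proves their equivalence. The only results we quote are the definition of $P_\la$ and its textbook basis and stability properties, stated in Section~\ref{sec:rigid}.

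Several ingredients are borrowed. Proving a product rule by a commutation identity is the strategy of \cite{BKT,KTW}. Longest hook subwords come from \cite{Se,G1}. Their invariance under slides belongs in substance to the Sagan--Worley theory; we prove it directly. Reductions to the one-box rule are familiar in equivariant Schubert calculus \cite{MS,KT}, but they require an equivariant rule, and ours does not. Lemma~\ref{rigid} is a discrete analogue of a principle from the theory of Calogero--Moser systems, that an operator commuting with the Hamiltonian is determined by its constant-coefficient limit. We know of no earlier use of it to prove a Littlewood--Richardson rule.

\section{One box determines the product}\label{sec:rigid}

Fix $n\ge1$. For a sequence $\beta$ of $\ell\le n$ positive integers, put
\begin{equation}\label{def}
P_\beta=\frac1{(n-\ell)!}\sum_{\sigma\in S_n}\sigma\bigl(x_1^{\beta_1}\cdots x_\ell^{\beta_\ell}\,\Delta_\ell\bigr),
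\qquad
\Delta_\ell=\prod_{i=1}^{\ell}\ \prod_{j=i+1}^n\frac{x_i+x_j}{x_i-x_j}.
\end{equation}
The product $\Delta_\ell$ is alternating in $x_1,\dots,x_\ell$, so $P_\beta$ is alternating in $\beta$. For strict partitions, \eqref{def} is the definition of Schur's $P$-polynomials.

Let $\cS\subset\Z^n$ be the set of strict partitions with at most $n$ parts, padded with zeros. We use the following standard facts \cite[III.2 and III.8]{Mac}. The $P_\mu$ with $\mu\in\cS$ form a basis of the subalgebra $\Gamma_n\subseteq\Q[x_1,\dots,x_n]$ generated by the odd power sums $p_1,p_3,\dots$, with $P_\emptyset=1$ and $P_{(1)}=p_1$. In $n$ variables, the symmetric function $P_\mu$ specializes to \eqref{def} if $\mu\in\cS$, and to $0$ otherwise. Thus $f^\la_{\mu\nu}$ can be computed in $\Gamma_n$ whenever $\la,\mu,\nu\in\cS$.

The \emph{gaps} of $\mu\in\cS$ are the $n$ numbers $\mu_1-\mu_2,\dots,\mu_{n-1}-\mu_n,\mu_n$. Call a linear operator $A$ on $\Gamma_n$ \emph{local} if, for some $d$, every $AP_\mu$ is a combination of those $P_\la$ with $\la\supseteq\mu$ and $|\la|=|\mu|+d$. Write $A(\mu,\alpha)$ for the coefficient of $P_{\mu+\alpha}$ in $AP_\mu$, and set $A(\mu,\alpha)=0$ unless both $\mu$ and $\mu+\alpha$ lie in $\cS$. For a local operator, only finitely many vectors $\alpha$ occur.

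A local operator has \emph{symbol} $\sum c_\alpha x^\alpha$ if $A(\mu,\alpha)=c_\alpha$ for all $\alpha$ whenever all the gaps of $\mu$ are sufficiently large. Composing local operators that have symbols gives a local operator whose symbol is the product of the symbols.

\begin{lemma}\label{mult}
Multiplication by a homogeneous $F\in\Gamma_n$ is a local operator $M_F$ with symbol $F$. Moreover, with $e_i$ denoting the unit vectors,
\begin{equation}\label{monk}
p_1P_\mu=\sum_{i\,:\,\mu+e_i\in\cS}P_{\mu+e_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ have $\ell$ parts. Since $F$ is a polynomial in odd power sums, we can write $F=\sum c_{\alpha\kappa}\,x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}P_\kappa(x_{\ell+1},\dots,x_n)$, where $\kappa$ runs over strict partitions with at most $n-\ell$ parts. Move the symmetric polynomial $F$ inside the sum \eqref{def} for $P_\mu$, and expand each $P_\kappa$ by \eqref{def}. Permutations of $x_{\ell+1},\dots,x_n$ fix $x^{\mu+\alpha}\Delta_\ell$, so the inner sum is absorbed by the outer one and cancels the factor $1/(n-\ell)!$. Hence
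\[
FP_\mu=\sum c_{\alpha\kappa}P_{(\mu+\alpha,\,\kappa)}.
\]
Each $P_{(\mu+\alpha,\kappa)}$ is $0$ or $\pm P_\la$, where $\la$ is the decreasing rearrangement of $(\mu+\alpha,\kappa)$. This $\la$ contains $\mu$, so $M_F$ is local. The case $\ell=n$ gives the symbol. The case $F=x_1+\dots+x_\ell+P_{(1)}(x_{\ell+1},\dots,x_n)$ gives \eqref{monk}.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
A local operator $Z$ that has symbol $0$ and commutes with $M_{p_1}$ is zero.
\end{lemma}

\begin{proof}
Let $Z$ raise degrees by $d$. By \eqref{monk}, commutation says that
\begin{equation}\label{comm}
\sum_{i=1}^n Z(\mu+e_i,\gamma-e_i)=\sum_{i=1}^n Z(\mu,\gamma-e_i)
\qquad\text{whenever }\mu,\ \mu+\gamma\in\cS.
\end{equation}
Call a vector $\alpha$ \emph{$k$-persistent} if for every $K$ there is a $\mu$ with $Z(\mu,\alpha)\ne0$ whose first $k$ gaps are all at least $K$. If $Z\ne0$, some vector is $0$-persistent. No vector is $n$-persistent, because the symbol is $0$. So it suffices to prove, for $1\le k\le n$, that \emph{a $(k-1)$-persistent vector $\alpha$ with the largest possible $\alpha_k$ is $k$-persistent}.

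By maximality and locality, there is an $L\ge d+2$ such that $Z(\mu,\beta)=0$ whenever $\beta_k>\alpha_k$ and the first $k-1$ gaps of $\mu$ are at least $L-1$. Suppose that $Z(\mu,\alpha)\neq0$ and that the first $k-1$ gaps of $\mu$ are at least $L$. Then $\mu+\alpha$ lies in $\cS$ and its first $k-1$ gaps are at least $2$, so $\mu+\alpha+e_k\in\cS$. Apply \eqref{comm} with $\gamma=\alpha+e_k$. All terms with $i\ne k$ vanish by the choice of $L$, which leaves
\[
Z(\mu+e_k,\alpha)=Z(\mu,\alpha).
\]
Given $K$, start from a $\mu$ with $Z(\mu,\alpha)\ne0$ whose first $k-1$ gaps are at least $L+2K$, and apply this identity $K$ times. We get $Z(\mu+Ke_k,\alpha)\ne0$, and the first $k$ gaps of $\mu+Ke_k$ are at least $K$.
\end{proof}

A \emph{standard tableau} is a bijective filling of a skew shape by $1,\dots,N$ that increases along rows and down columns. Its \emph{row word} is $r_1\cdots r_N$, where $r_t$ is the number of the row containing $t$. For a set of words $W\subseteq\{1,\dots,n\}^N$, define an operator on $\Gamma_n$ by
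\[
X_WP_\mu=\sum_{\la\in\cS}\#\{\text{standard tableaux of shape $\la/\mu$ with row word in $W$}\}\;P_\la .
\]

\begin{proposition}\label{criterion}
If $X_W$ commutes with $M_{p_1}$, then $X_W$ is multiplication by $X_W(1)$.
\end{proposition}

\begin{proof}
If all the gaps of $\mu$ exceed $N$, then $N$ cells can be added to its rows in any order. So $X_W$ is local with symbol $\sum_{r\in W}x_{r_1}\cdots x_{r_N}$. For homogeneous $F\in\Gamma_n$, the operator $X_WM_F-M_FX_W$ is therefore local with symbol $0$. It commutes with $M_{p_1}$, so it is zero by Lemma~\ref{rigid}. Applying it to $1$ gives $X_W(F)=F\,X_W(1)$.
\end{proof}

\section{Sliding one box}

A \emph{hook} is a sequence of the form $r_1<\dots<r_i\ge r_{i+1}\ge\dots\ge r_m$ with $1\le i\le m$. The term $r_i$ is its \emph{peak}. Equivalently, a hook is a nonempty sequence that can be cut into a strictly increasing \emph{strict part} followed by a weakly decreasing \emph{weak part}. Either part may be empty, no condition is imposed across the cut, and the peak may be put in either part. Let $h(r)$ be the greatest length of a hook subsequence of $r$, or $0$ if $r$ is empty.

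\begin{lemma}\label{slide}
Suppose that membership of $r_1\cdots r_N$ in $W$ depends only on the numbers $h(r_ir_{i+1}\cdots r_j)$ for $i\le j$. Then $X_W$ commutes with $M_{p_1}$.
\end{lemma}

\begin{proof}
Fix a shape $\la/\mu$ with $N+1$ cells, where $\la,\mu\in\cS$. For $0\le t\le N$, let $\cT_t$ be the set of standard tableaux of this shape in the alphabet
\[
1<\dots<t<\bullet<t+1<\dots<N.
\]
Row words ignore the hole $\bullet$. By \eqref{monk}, the coefficients of $P_\la$ in $X_W(p_1P_\mu)$ and in $p_1X_W(P_\mu)$ count the tableaux with row word in $W$ in $\cT_0$ and in $\cT_N$, respectively.

Define $T\mapsto\widetilde T$ by interchanging $\bullet$ and $t$ if their cells share an edge, and doing nothing otherwise. This is a bijection $\cT_{t-1}\to\cT_t$, because the two alphabets differ only in the order of the consecutive letters $\bullet$ and $t$. It suffices to show that it preserves every $h(r_i\cdots r_j)$.

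The row word changes only if $t$ moves up, say from row $s+1$ of $T$ to row $s$ of $\widetilde T$. Regard a hook subsequence of a row word as an increasing list of entries of the tableau. We turn each hook of either tableau into an equally long hook of the other. Every new entry will lie between two entries of the old hook, so a hook with entries in $[i,j]$ stays in $[i,j]$. We may assume that the hook contains $t$. The cells used below belong to $\la/\mu$, because a cell on or above the diagonal that lies coordinatewise between two cells of $\la/\mu$ is itself in $\la/\mu$.

\smallskip
\emph{From $T$ to $\widetilde T$.} Put the peak in the weak part.

(a) Suppose $t$ is in the weak part. Replace each later entry of the hook that lies in row $s+1$ by the entry directly above it. The new entries are smaller than those they replace, and they lie to the right of $t$ in row $s$ of $\widetilde T$. So we get a hook of $\widetilde T$.

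(b) Suppose $t$ is in the strict part. Then it has a successor $z$ in the hook, in row $s+2$ or lower. No change is needed unless $t$ has a predecessor $y$ in row $s$. In that case, replace $t$ by another entry of row $s+1$ of $T$ that is between $y$ and $z$. If $y$ is off the diagonal, take the entry directly below $y$. If $y$ is in cell $(s,s)$, then the entries in $(s+1,s+1)$ and $(s+1,s+2)$ are both between $y$ and $z$, and one of them is not $t$.

\smallskip
\emph{From $\widetilde T$ to $T$.} Put the peak in the strict part. Then each entry of the weak part has a smaller entry in the same or a lower row, so it is off the diagonal.

(c) Suppose $t$ is in the weak part. Replace each earlier entry of the weak part that lies in row $s$ by the entry directly below it. The new entries are larger than those they replace, and they lie to the left of $t$ in row $s+1$ of $T$. So we get a hook of $T$.

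(d) Suppose $t$ is in the strict part. No change is needed unless $t$ is followed in the strict part by an entry $z$ in row $s+1$. In that case, replace $t$ by the entry directly above $z$, which is in row $s$ and is between $t$ and $z$.
\end{proof}

\section{The lattice conditions}

Call a position in a word primed or unprimed according to the letter it holds. In a canonical word, each nonempty $\pi^{(k)}$ is a hook whose peak is its last unprimed term. Hence in an increasing subsequence of $\pi^{(k)}$ all terms except possibly the last are unprimed. In a decreasing subsequence, all terms except possibly the first are primed.

\begin{lemma}\label{lattice}
Let $w$ be a canonical word whose content $\nu$ is a strict partition. Fix $k$, and put $a=\pi^{(k)}$, $b=\pi^{(k+1)}$ and $m=\nu_k$. Then each of \textup{(S)} and \textup{(CK)} is equivalent to the following condition on the concatenation $ba$:
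\[
h(ba)\le m. \tag{H}
\]
\end{lemma}

\begin{proof}
Since $\nu$ is strict, $a_{j+1}$ exists whenever $b_j$ does. View $w\widehat w$ as a scan of the positions of $w$, first outward from left to right and then back. The unprimed $k$'s of $w\widehat w$ are met at $a_1,a_2,\dots$, in this order. We say that these terms are \emph{counted} at those moments, and likewise for $b$. Thus unprimed terms are counted on the way out and primed terms on the way back.

Call the occurrences of value $k+1$ in $w\widehat w$ \emph{checks}. On the way out there is a check at every $b_j$. On the way back there is one at every primed $b_j$ and every unprimed $a_i$. Let $u$ and $v$ be the numbers of terms of $a$ and of $b$ counted so far. Since $v$ increases only at checks, (S) says that $v<u$ just before each check, and it implies $v\le u$ throughout.

\smallskip
(S)$\Rightarrow$(H). Consider a hook in $ba$, made of a subsequence $B$ of $b$ and a subsequence $A$ of $a$. We may assume that both are nonempty. Let $B$ end with $b_j$ and let $A$ start with $a_i$.

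If $b_j<a_i$, then $B$ is increasing. Stop just before $b_j$ on the way out. All of $B$ except $b_j$ has been counted, so $|B|\le v+1\le u$. The term $a_i$ has not been counted, so $|A|\le m-u$.

If $b_j>a_i$, then $A$ is decreasing. Stop just before $a_i$ on the way back. The term $b_j$ has been counted, so $|B|\le v$. No term of $A$ after $a_i$ has been counted. If $a_i$ is primed, then $|A|\le m-u$ and $v\le u$. If $a_i$ is unprimed, then $|A|\le m-u+1$ and $v<u$.

In every case $|A|+|B|\le m$.

\smallskip
(H)$\Rightarrow$(CK). Since $a$ and $b$ are hooks, the patterns (L1), (L2) and (L3) give, respectively, the following hooks of length $m+1$:
\[
b_j\,a_1\cdots a_m,\qquad
b_1\cdots b_i\,b_j\,a_{i+1}\cdots a_m,\qquad
b_1\cdots b_j\,a_i\,a_{j+1}\cdots a_m .
\]

\smallskip
(CK)$\Rightarrow$(S). Suppose that (S) fails. Let the first failing check be at position $q$, with $u=v=i$ just before it.

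Suppose this happens on the way out. Then $q=b_j$ with $j>i$, and all counted terms are less than $q$. If $a_{i+1}$ is unprimed, then $b_j<a_{i+1}$, which gives (L1) if $i=0$ and (L2) if $i>0$. If $a_{i+1}$ is primed, then $a_i$ is the peak of $a$. So $a_{j+1}<a_i<b_j$, which is (L3).

Suppose it happens on the way back. The uncounted terms of $a$ are primed, so $q>a_{i+1}>a_{i+2}>\cdots$. If $q$ is a primed term of $b$, then $q=b_{i+1}$, and $a_{i+2}<a_{i+1}<b_{i+1}$ is (L3). Otherwise $q=a_l$ is unprimed, so $1\le l\le i$. We claim that $q<b_i$. If $b_i$ is primed, this holds because $b_i$ has been counted. If $b_i$ is unprimed, it holds because the check at $b_i$ on the way out succeeded, so $a_1,\dots,a_i$ were counted before it. Thus $a_{i+1}<a_l<b_i$, which is (L3).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Lemma~\ref{lattice} gives $\mathtt F^\la_{\mu\nu}=\mathtt{LRS}^\la_{\mu\nu}$. To count this set, choose $n$ with $\la,\mu,\nu\in\cS$, and let $\nu$ have $\ell$ parts and size $N$. Let $W$ be the set of words $R_1\cdots R_\ell\in\{1,\dots,n\}^N$ such that
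\[
R_k\text{ is a hook of length }\nu_k\quad(1\le k\le\ell),
\qquad
h(R_kR_{k+1})\le\nu_k\quad(1\le k<\ell).
\]
By Lemma~\ref{slide} and Proposition~\ref{criterion}, $X_WP_\mu=X_W(1)\,P_\mu$. It remains to identify the two sides.

\smallskip
\emph{The coefficient of $P_\la$ in $X_WP_\mu$ is $|\mathtt F^\la_{\mu\nu}|$.}
This is the usual standardization. Given a canonical marked tableau of content $\nu$, number its cells $1,\dots,N$ by running through $\pi^{(1)},\pi^{(2)},\dots$, each backwards. Smaller letters are numbered first, equal letters in a column from top to bottom, and equal letters in a row from left to right. So the result is standard. Cut its row word into blocks $R_k$ of lengths $\nu_k$.

In any standard tableau, for entries $s<t$, the cell of $s$ is read before that of $t$ exactly when $r_s<r_t$. So the rows of an increasing list of entries form a hook exactly when their reading positions do. Also, a sequence of distinct numbers is a hook exactly when its reverse is. Therefore each $R_k$ is a hook, and
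\begin{equation}\label{same}
h(R_kR_{k+1})=h\bigl(\pi^{(k+1)}\pi^{(k)}\bigr).
\end{equation}

Conversely, take a standard tableau in which each $R_k$ is a hook. In the $k$th block, replace the entries before the peak by $k'$ and the others by $k$. The filling is weakly increasing. The letters $k'$ lie in distinct rows. The letters $k$ lie in distinct columns, since among them a larger entry was never in a lower row. The peak is the last cell of its block in reading order. So we get a canonical marked tableau, and the two constructions are mutually inverse. By \eqref{same} and Lemma~\ref{lattice}, they match $\mathtt F^\la_{\mu\nu}$ with the standard tableaux of shape $\la/\mu$ whose row word is in $W$.

\smallskip
\emph{We have $X_W(1)=P_\nu$.}
By the previous step, we must find all tableaux in the sets $\mathtt F^\rho_{\emptyset\nu}$ with $\rho\in\cS$. We may assume $\nu\ne\emptyset$. Since (L1) never occurs, the first letter of the word has value $1$. Hence all entries of row $1$ have value $1$. The entry in $(1,2)$, if present, cannot be $1'$. So the entry in $(2,2)$, and with it every entry below row $1$, has value at least $2$. As the tableau is canonical, the entry in $(1,1)$ is unprimed, and row $1$ consists of $\nu_1$ letters $1$.

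Deleting this row and repeating, we find that row $k$ consists of $\nu_k$ letters $k$ for every $k$. In particular $\rho=\nu$. This tableau does satisfy (CK), because each concatenation $\pi^{(k)}\pi^{(k+1)}$ is increasing. So $X_W(1)=P_\nu$.

\smallskip
Thus $P_\nu P_\mu=X_WP_\mu=\sum_{\la\in\cS}|\mathtt F^\la_{\mu\nu}|\,P_\la$, which proves the theorem. \qed

\begin{example}
Let $\mu=\nu=(3,1)$ and $\la=(4,3,1)$. The five standard tableaux of shape $\la/\mu$ have row words $1223$, $1232$, $2123$, $2132$ and $2312$. A word is in $W$ when its first three letters form a hook and the whole word does not. This leaves $1223$ and $2312$, so $f^\la_{\mu\nu}=2$. The corresponding marked tableaux have words $1'112$ and $121'1$.
\end{example}

\begin{remark}
Several inputs of the earlier proofs now follow as consequences. The case $\nu=(m)$ is the shifted Pieri rule. After reversal and the substitution $i\mapsto n+1-i$, the words in $W$ are the reading words of the decomposition tableaux of shape $\nu$ in \cite{G1}, and $X_W=M_{P_\nu}$ is the product rule of that paper. Comparing symbols gives Serrano's formula \cite{Se} in the form $P_\nu=\sum_{r\in W}x_{r_1}\cdots x_{r_N}$.
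\end{remark}

\end{document}
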